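# Exact hyperacceleration law and velocity distribution in the stochastic Fermi-Ulam model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fermi-Ulam model with randomized wall phases is analyzed without approximating the dynamics. Wall displacement and multiple collisions are retained, and the driving may be any nonconstant analytic periodic motion. After $n$ visits to the walls, the speed distribution equals a size-biased static wall distribution, taken at a logarithmically advanced time, up to an error $O(1/n)$. This order is optimal. The hyperacceleration ratio is obtained through order $1/n$ and depends there only on the skewness and kurtosis of the wall velocity. The mean number of recollisions grows as $\frac18\ln n$ for every such driving. For harmonic walls of amplitude $\epsilon$, the mean square speed after $n$ collisions is $4\epsilon^2n-\frac14\epsilon^2\ln n+\mathrm{const}+o(1)$.

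---

Fermi's proposal that cosmic rays gain energy from moving scatterers [1] was reduced by Ulam [2] to a ball bouncing off an oscillating wall. This Fermi-Ulam model (FUM) is often treated in the static wall approximation (SWA), which keeps the kicks and freezes the wall position [3]. Karlis, Papachristou, Diakonos, Constantoudis and Schmelcher [4] found that, for harmonic walls with random phases, the SWA misses half of the energy gain. They called this effect hyperacceleration. Their hopping wall approximation gave $\langle V_n^2\rangle=4\epsilon^2n+\langle V_0^2\rangle$ and a Rayleigh distribution of speeds. Later work addressed other driving laws [5], rare collisions at low speed [6] and the Chapman-Kolmogorov equation [7]. Demers and Jarzynski [8] derived the doubled gain for general driving and in any dimension, to leading order in the ratio of wall speed to particle speed, using the flux weighting of Hammersley [9] and Brahic [10].

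Mathematically, the speed is a Markov chain with asymptotically zero drift. Limit laws for such chains are known [11,12], as are local limit theorems in special cases [13,14], but these describe the leading term only. The Edgeworth expansions available for Markov chains [15] require a nonsingular diffusion limit. In the FUM the drift is singular at zero speed, which is also where multiple collisions occur. The present work goes beyond the leading term. It proves that the complicated low-speed dynamics enters the first corrections only through conservation laws.

The system consists of non-interacting particles between two infinitely heavy walls, which are mirror images of each other and oscillate in disjoint zones. As in [4], every collision with one wall gives the other a new, uniformly distributed phase. A stay of a particle in one zone is called a *visit*. It comprises one collision and $r\ge0$ *recollisions*. We write $V_n$ for the speed after $n$ visits, $\rho_n$ for its probability density function (PDF), and $Z_n$ for the number of recollisions in these visits. The speed after $n$ collisions, recollisions included, is $\tilde V_n$. We assume that $\rho_0$ has bounded support and that $\int\rho_0^2\,dv/v<\infty$.

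Let $y(t)\ge0$, with period $T$ and minimum $0$, be the distance by which a wall is retracted from its innermost position. We assume that $y$ is smooth and that $\ddot y$ has no zero of infinite order. Every nonconstant analytic law qualifies. Put $u=\dot y$, $U=\max|u|$ and $A=\max|\ddot y|$. With an overbar for the average over a period, define

$$\sigma^2=4\overline{u^2},\qquad \gamma=\frac{\overline{u^3}}{(\overline{u^2})^{3/2}},\qquad \kappa=\frac{\overline{u^4}}{(\overline{u^2})^{2}},\qquad \beta=\frac{\kappa-\gamma^2}{24}.$$

Pearson's inequality $\kappa\ge\gamma^2+1$ gives $\beta\ge1/24$. The harmonic law $y=\epsilon(1+\sin t)$ of [4] has $\sigma^2=2\epsilon^2$, $\gamma=0$ and $\beta=1/16$.

In the SWA the kicks are independent copies of $\xi=-2u(\theta)$, with $\theta$ uniform, and the mean gain in $V^2$ is $\sigma^2$. Let $p_n$ be the PDF of a sum of $n$ such kicks. Its size-biased version is

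$$\rho_n^*(v)=\frac{v\,p_n(v)}{\int_0^\infty v'p_n(v')\,dv'},\qquad v>0 .$$

Let $R_h(n)=(\langle V_{n+1}^2\rangle-\langle V_n^2\rangle)/\sigma^2$ be the hyperacceleration ratio. We prove that the exact dynamics obeys, as $n\to\infty$,

$$R_h(n)=2-\gamma\sqrt{\frac{\pi}{8n}}+\frac{2\beta}{n}+O(n^{-3/2}\ln n),\tag{1}$$

$$\langle Z_n\rangle=\tfrac18\ln n+C_1+O(n^{-1}\ln n),\tag{2}$$

$$\langle\tilde V_n^2\rangle=2\sigma^2\Big[n-\gamma\sqrt{\pi n/8}+\big(\beta-\tfrac18\big)\ln n\Big]+C_2+o(1),\tag{3}$$

$$\int_0^\infty\big|\rho_n-\rho^*_{n+\lfloor\beta\ln n\rfloor}\big|\,dv=O(1/n).\tag{4}$$

The constants $C_1,C_2$ and those in the error terms depend on $y$ and $\rho_0$. All four statements will follow from one representation of the PDF, Eq. (17).

We begin with a single visit. The particle enters the zone at a uniformly distributed phase $\theta$ with speed $v$, and its depth $x$ obeys $x\le y(t)$. A collision with incoming velocity $w$ has relative speed $s=w-u>0$ and outgoing velocity $2u-w$. The visit lasts less than $T$, because the wall returns to $x=0$ in every period. If $v>3U$, the exit speed $v-2u$ exceeds $U$ and there is no recollision. If $v\le3U$, all speeds during the visit are at most $5U$, since every recollision has $|w|\le U$.

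By Liouville's theorem, free flight preserves the phase space flux. This is $v\,dv\,d\theta/T$ at the edge of the zone and $s\,ds\,dt/T$ at the wall, and reflection preserves $s$. Grazing collisions carry no flux. Neither do infinite sequences of collisions, in either direction of time: they are confined to a set of finite flux, so by Poincaré recurrence almost all of them would last forever. The map from entry to exit is therefore invertible almost everywhere and preserves the flux.

It follows that $V_n$ is a Markov chain whose transition operator $P$ has the invariant measure $d\mu=v\,dv$. The densities $f_n=\rho_n/v$ obey $f_{n+1}=Qf_n$, where $Q$ is the adjoint of $P$ in $L^2(\mu)$. Moreover, $Q$ is the transition operator of the reversed wall $y(-t)$. For $v>3U$ the collision time satisfies $\theta=t-y(t)/v$, so $d\theta=(1-u/v)\,dt$ [8–10] and

$$Pg(v)=\overline{(1-u/v)\,g(v-2u)},\qquad Qf(v)=\overline{(1+u/v)\,f(v+2u)}.\tag{5}$$

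Flux conservation also controls the recollisions. For $L>3U$, the visits with $v<L$ consist of exactly the collisions with $s+u<L$. These collisions have flux $\overline{(L-u)^2}/2$, while the visits have flux $L^2/2$. Subtraction gives the sum rule

$$\int\bar r\,d\mu=\tfrac12\overline{u^2}=\sigma^2/8,\tag{6}$$

where $\bar r(v)$ is the average of $r$ over $\theta$.

In a visit with $r\ge m$, at least $r/2$ of the flights between collisions last at most $2T/m$. A flight of duration $t$ begins with $s\le At/2$, so these flights begin with $s\le AT/m$. Such collisions have flux $(AT/m)^2/2$. Thus $\int\overline{r1_{r\ge m}}\,d\mu\le(AT/m)^2$, and a dyadic summation yields

$$\int\overline{r^21_{r\ge m}}\,d\mu=O(1/m).\tag{7}$$

In particular, $\bar r\in L^2(\mu)$.

The next step is an exact solution of the evolution equation for $v>3U$. Given the sum $v$ of $n+1$ kicks, each kick has conditional mean $v/(n+1)$. Hence Eq. (5) gives

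$$Qp_n(v)=\overline{\Big(1-\frac{\xi}{2v}\Big)p_n(v-\xi)}=\frac{2n+1}{2n+2}\,p_{n+1}(v).$$

Consequently the functions

$$F_n(v)=\frac{\pi\sqrt2}{\sigma}\,\frac1{4^{n}}\binom{2n}{n}\,p_n(v)\tag{8}$$

satisfy $F_{n+1}=QF_n$ exactly for $v>3U$. For a two-valued $u$, Eq. (5) has the form of the solvable walk of Gillis [16]. Equation (8) needs no such restriction.

By van der Corput's lemma [17], the characteristic function of $\xi$ decays like a power. So $p_n$ is bounded from some $n_0$ on, and we set $F_n=0$ for $n<n_0$. The Edgeworth theorem for densities [18] then states that, for every $J$,

$$\sigma\sqrt n\,p_n(\sigma\sqrt n\,x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}}\Big[1+\sum_{j=1}^{J-1}\frac{q_j(x)}{n^{j/2}}\Big]+O\Big(\frac{n^{-J/2}}{(1+|x|)^{J}}\Big).$$

Here $q_j$ is a polynomial with the parity of $j$. In terms of Hermite polynomials, $q_1=-\gamma He_3/6$ and $q_2=(\kappa-3)He_4/24+\gamma^2He_6/72$. We use

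$$\int_0^\infty xHe_j\,e^{-x^2/2}dx=He_{j-2}(0),\qquad\int_0^\infty x^3He_3\,e^{-x^2/2}dx=3\sqrt{2\pi},$$

together with Stirling's series $4^{-n}\binom{2n}{n}=(\pi n)^{-1/2}(1-\frac1{8n}+\cdots)$. With $\Delta F_n=F_{n+1}-F_n$ and $\|\cdot\|_1$ the norm of $L^1(\mu)$, these give

$$\int F_n\,d\mu=1-\frac\beta n+O(n^{-3/2}),\qquad \int v^2\Delta F_n\,d\mu=\sigma^2\Big[2-\gamma\sqrt{\frac\pi{8n}}\Big]+O(n^{-3/2}),\tag{9}$$

$$\|\Delta F_n\|_1=\frac{2}{en}+O(n^{-3/2}),\qquad \|\Delta^2F_n\|_1=O(n^{-2}).\tag{10}$$

The differences are taken term by term, with $J$ large.

By the parity of the $q_j$, $F_n$ has an asymptotic expansion in integer powers of $1/n$, uniformly on bounded intervals. Its leading term $1/(\sigma^2n)$ is independent of $v$. The defect $E_n=F_n-QF_{n-1}$ is supported in $v\le3U$ for $n>n_0$, and $Q1=1$. Therefore, uniformly in $v$,

$$E_n\sim\sum_{j\ge2}E^{(j)}n^{-j},\qquad \sum_n\int E_n\,d\mu=1,\qquad\int E^{(2)}d\mu=\beta .\tag{11}$$

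The last two identities follow from Eq. (9), because $\int E_n\,d\mu=\int(F_n-F_{n-1})\,d\mu$.

To remove this defect we must show that slow particles are not trapped. Let $K=(0,5U]$, $P_K=1_KP1_K$, and let $\|\cdot\|$ be the norm of $H=L^2(\mu)$. We claim that

$$\|P_K^m\|<1\quad\text{for some }m.\tag{12}$$

Place a minimum of $y$ at $t=0$. On a short interval $[-\ell,0)$ we have $u<0<\ddot y$, with $y\asymp|t|^{2\nu}$ and $\ddot y\asymp|t|^{2\nu-2}$ for some integer $\nu\ge1$. Consider a particle whose incoming line meets the wall at $t\in(-\ell/2,0)$, with $y(t)\le\ell v/2$. It entered the zone after time $-\ell$, so this is its first collision. The wall is slowing down, so it is also the last. The exit speed is $v'=v+2|u(t)|$, and the probability of this event is $(1+|u|/v)\,dt/T$.

For $v<\delta$, with $\delta$ small, select the times with $\ell v/4\le y(t)\le\ell v/2$. They have probability at least $c_0=\ell/4T$. Their contribution to the kernel of $P$ has, with respect to $d\mu(v')$, the density

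$$\frac{v+|u|}{2Tvv'\ddot y}=O(v^{-2+1/\nu}).$$

The squared Hilbert-Schmidt norm of this part is at most a constant times $\int_0^\delta v^{-2+1/\nu}v\,dv=O(\delta^{1/\nu})$. The rest of the kernel has mass at most $1-c_0$. By the Cauchy-Schwarz inequality and the invariance of $\mu$, its norm is at most $\sqrt{1-c_0}$. We can thus fix $\delta$ so that $\lambda=\|1_{(0,\delta)}P\|<1$.

For $v\ge\delta$, the times with $\ell\delta/4\le y(t)\le\ell\delta/2$ give a gain in speed bounded below, with a probability bounded below. So $P_K^m1\le1-c$ on $[\delta,5U]$ for some $m$ and $c>0$. If $\|f\|=1$ and $g=P_K^mf$, then $|g|^2\le(P_K^m1)\,P^m|f|^2$. Dividing by $P_K^m1$ and integrating gives

$$1\ge\|g\|^2+c\,\|1_{[\delta,5U]}g\|^2\ge\|g\|^2+c\,(\|g\|^2-\lambda^2).$$

Hence $\|g\|^2\le(1+c\lambda^2)/(1+c)<1$. This proves Eq. (12), which then also holds for the adjoint $Q_K=1_KQ1_K$.

We can now invert the evolution equation. Let $H_\alpha=L^2(e^{2\alpha v}d\mu)$. The operator $Q$ is a contraction on $H$, and it is bounded on $H_\alpha$ because the jumps are bounded. We need two facts:

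$$1-zQ\ \text{ is invertible on }H\text{ for }|z|=1,\ z\ne1;\tag{13}$$

$$1-Q\ \text{ maps }H_\alpha\text{ bijectively onto }\Big\{g\in H_\alpha:\int g\,d\mu=0\Big\}\text{ for small }\alpha>0.\tag{14}$$

Both operators are injective. Suppose that $zQ\psi=\psi$ with $\psi\in H$ and $|z|=1$. By the invariance of $\mu$, the mean square of $z\psi(v')-\psi(v)$ over one step $v\to v'$ of $Q$ vanishes. For $v>3U$, Eq. (5) shows that $v'$ has a positive density on an interval of fixed length centered at $v$. So $\psi$ is constant on $(3U,\infty)$, and being square integrable it vanishes there. Then $zQ_K\psi=\psi$, and Eq. (12) forces $\psi=0$.

To find the range, split the half-line at $5U$ and write $1-zQ$ in blocks. The block on $K$ is invertible by Eq. (12). The off-diagonal blocks are given by Eq. (5) on bounded intervals, and they are compact because $\xi$ has a density. Conjugate the remaining block by $v^{1/2}e^{\alpha v}$. It becomes the Wiener-Hopf operator with symbol $1-zM(\alpha+i\omega)$, where $M(\zeta)=\overline{e^{\zeta\xi}}$, plus a term with coefficients $O(1/v)$, which is again compact.

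Krein's theorem [19] states that the identity minus a Wiener-Hopf operator with integrable kernel is Fredholm if its symbol has no zeros. Up to sign, its index is the winding number of the symbol. For $\alpha=0$ and $z\ne1$, the symbol is nonzero and has nonnegative real part. The index is zero, and Eq. (13) follows.

For $z=1$, write

$$1-M(\zeta)=\frac{\zeta^2}{\zeta^2-1}\,\Phi(\zeta).$$

The function $\Phi$ is analytic near the imaginary axis and tends to $1$ as $|\mathrm{Im}\,\zeta|\to\infty$. It has positive real part on that axis, hence also on $\mathrm{Re}\,\zeta=\alpha$ for small $\alpha$. The winding number is therefore that of $\zeta^2/(\zeta^2-1)$, namely $\pm1$. Injectivity forces the index to be $-1$. The range has codimension one and consists of functions with zero integral, which proves Eq. (14).

As in operator renewal theory [20], we read off the long-time behavior from generating functions on the circle $z=e^{i\varphi}$. Put

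$$\Lambda=(1-z)\ln(1-z)=-z+\sum_{n\ge2}\frac{z^n}{n(n-1)}.$$

Call a function with values in a Banach space *regular* if, for every $J$, it equals near $\varphi=0$ a polynomial in $1-z$ and $\Lambda$ plus a $C^J$ remainder whose derivatives up to order $J$ vanish at $\varphi=0$. The $j$th derivative of $\Lambda$ is $O(|\varphi|^{1-j}|\ln|\varphi||)$, so products of regular functions are regular by Leibniz's rule. The inverse of a regular operator function that is invertible at $z=1$ is regular too, as one sees by truncating the Neumann series after more than $J$ terms.

The function $E(z)=\sum E_nz^n$ is regular with values in $H_\alpha$, and its coefficient of $\Lambda$ is $E^{(2)}$. Indeed, Eq. (11) can be re-expanded in the sequences $1/[n(n-1)\cdots(n-j+1)]$. Each of their generating functions is a polynomial plus a multiple of $(1-z)^{j-2}\Lambda$.

By Eqs. (11) and (14), the map $(b,a)\mapsto(1-zQ)b+aE(z)$ from $H_\alpha\times\mathbb C$ to $H_\alpha$ is invertible at $z=1$. Near that point there are therefore regular functions $a(z)$ and $b(z)$ with

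$$(1-zQ)\,b(z)+a(z)E(z)=f_0 .\tag{15}$$

Integration over $\mu$ gives $(1-z)\int b\,d\mu+a\int E\,d\mu=1$. By Eq. (11), $a(1)=1$ and the coefficient of $\Lambda$ in $a$ is $-\beta$.

Let $\chi$ be a smooth cutoff that equals $1$ near $z=1$ and is supported where Eq. (15) holds. Let $a_n$, $b_n$ and $h_n$, for $n\in\mathbb Z$, be the Fourier coefficients of $\chi a$, $\chi b$ and $(1-\chi)(1-zQ)^{-1}f_0$. By Eq. (13), $\|h_n\|$ decays faster than any power of $|n|$. The monomials in $1-z$ and $\Lambda$ have no coefficients of negative index. Apart from $\Lambda$ itself, their coefficients are $O(k^{-3}\ln k)$ [21]. Thus $b_n=O(n^{-2})$ in $H_\alpha$ and, for $k\to+\infty$ and every $J$,

$$a_k=-\frac{\beta}{k^2}+O(k^{-3}\ln k),\qquad a_{-k}=O(k^{-J}),\qquad\sum_{k\in\mathbb Z}a_k=1.\tag{16}$$

Consider the sequence $\hat f_n=\sum_ka_kF_{n-k}+b_n+h_n$. By Eq. (15), $\hat f_n-Q\hat f_{n-1}$ is the $n$th Fourier coefficient of $\chi f_0+(1-\chi)f_0$, that is, $\delta_{n0}f_0$. The $F_j$ are bounded in $H$ and vanish for $j<n_0$, so $\hat f_n\to0$ as $n\to-\infty$. Since $Q$ is a contraction, $\hat f_n=0$ for $n<0$ and $\hat f_n=f_n$ for $n\ge0$. We have obtained

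$$f_n=\sum_{k\in\mathbb Z}a_kF_{n-k}+g_n,\qquad\|g_n\|+\|g_n\|_1=O(n^{-2}).\tag{17}$$

For the bound in $L^1$, choose $B$ so that $f_n$ and all $F_j$ with $j\le2n$ vanish for $v>Bn$. On $v\le Bn$, apply the Cauchy-Schwarz inequality to $b_n$ and $h_n$. On $v>Bn$ we have $g_n=-\sum_{k<-n}a_kF_{n-k}$, which is negligible by Eq. (16).

The acceleration law now follows. The mean gain $D(v)=Pv^2-v^2$ is bounded, and it equals $2\sigma^2-4\overline{u^3}/v$ for $v>3U$ [8]. By Eqs. (9) and (11),

$$d_j\equiv\int DF_j\,d\mu=\int v^2(\Delta F_j-E_{j+1})\,d\mu=\sigma^2\Big[2-\gamma\sqrt{\frac\pi{8j}}\Big]+O(j^{-3/2}),$$

and $d_j=0$ for $j<n_0$. Equation (17) gives $\sigma^2R_h(n)=\sum_ka_kd_{n-k}+O(n^{-2})$. We split this sum at $|k|=n/2$ and use Eq. (16). With all sums over $k\le n-n_0$,

$$\sum a_k=1+\frac\beta n+O\Big(\frac{\ln n}{n^2}\Big),\qquad \sum\frac{a_k}{\sqrt{n-k}}=\frac1{\sqrt n}+O\Big(\frac{\ln n}{n^{3/2}}\Big),\qquad\sum\frac{|a_k|}{(n-k)^{3/2}}=O(n^{-3/2}).$$

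This proves Eq. (1). Summation over $n$ yields

$$\langle V_n^2\rangle=2\sigma^2\big[n-\gamma\sqrt{\pi n/8}+\beta\ln n\big]+C_0+O(n^{-1/2}\ln n).\tag{18}$$

The same splitting, applied to $F_j=1/(\sigma^2j)+O(j^{-2})$ on $K$ and to $\int_0^\infty F_j\,dv=O(j^{-1/2})$, gives

$$\Big\|1_K\Big(f_n-\frac1{\sigma^2n}\Big)\Big\|=O\Big(\frac{\ln n}{n^2}\Big),\qquad\Big\langle\frac1{1+V_n}\Big\rangle=O(n^{-1/2}).\tag{19}$$

By the sum rule (6), the next visit contains on average $\int\bar rf_n\,d\mu=1/(8n)+O(n^{-2}\ln n)$ recollisions. This proves Eq. (2).

To count collisions instead of visits, put $m=\lfloor n^{1/4}\rfloor$ and let $\mathcal B$ be the event $Z_n\ge m$. We first show that $\langle Z_n1_{\mathcal B}\rangle\to0$. Let $Z'$ be the number of recollisions when each visit contributes at most $L=n^{1/8}$. Equations (7) and (19) give $\langle Z_n-Z'\rangle=O(L^{-1/2}\ln n)$. A visit with a recollision ends in $K$, so the Markov property gives

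$$\langle Z'^2\rangle\le L\langle Z_n\rangle+2L\sum_{k=1}^n\|1_Kf_k\|\,\|1_KG\|,\qquad G=\sum_{j<n}P^j\bar r .$$

Applying Eq. (19) to the reversed wall, with $f_0$ proportional to $\bar r$, shows that $\|1_KG\|=O(\ln n)$. Hence $\langle Z'^2\rangle=O(L\ln^2n)$, and

$$\langle Z_n1_{\mathcal B}\rangle\le2\langle Z_n-Z'\rangle+4\langle Z'^2\rangle/m\to0 .$$

Let $\tau\le n$ be the visit that contains the $n$th collision. It is a stopping time, and $Z_{\tau-1}\le n-\tau\le Z_\tau$. Outside $\mathcal B$ we have $\tau>n-m$, hence $Z_{n-m}\le n-\tau\le Z_n$. By Eq. (2), $\langle n-\tau\rangle=\langle Z_n\rangle+o(1)$. Optional stopping gives

$$\langle V_n^2\rangle-\langle V_\tau^2\rangle=\Big\langle\sum_{k=\tau}^{n-1}D(V_k)\Big\rangle=2\sigma^2\langle Z_n\rangle+o(1).$$

Here $D-2\sigma^2=O(1/(1+v))$, so by Eq. (19) replacing $D$ with $2\sigma^2$ costs $O(\langle Z_n1_{\mathcal B}\rangle+mn^{-1/2})$.

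Finally, $\tilde V_n=V_\tau$ unless $V_{\tau-1}\le3U$. That event has probability at most $\mathrm{Prob}(\mathcal B)+O(m/n)$, and on it both speeds are at most $5U$. Thus $\langle\tilde V_n^2\rangle=\langle V_n^2\rangle-2\sigma^2\langle Z_n\rangle+o(1)$, and Eqs. (2) and (18) prove Eq. (3). For harmonic walls,

$$\langle\tilde V_n^2\rangle=4\epsilon^2n-\tfrac14\epsilon^2\ln n+C_2+o(1).\tag{20}$$

The two logarithms in Eq. (3) have simple origins. The solution (8) is exact at high speed, but its total probability is $1-\beta/n$. Since particles are conserved, the low-speed region must compensate for this drift, whatever the details of the collisions there. The compensation produces the tail $-\beta/k^2$ of the weights $a_k$, whose divergent first moment advances the clock by $\beta\ln n$. Recollisions use up collision number at the rate fixed by the sum rule (6), and they set the clock back by $\frac18\ln n$. For harmonic walls the second effect is twice the first.

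We turn to the PDF. By Eq. (10), for $|k|\le n/2$,

$$F_{n-k}=F_n-k\,\Delta F_n+O(k^2/n^2)\quad\text{in }L^1(\mu).$$

Over this range, Eq. (16) gives

$$\sum a_k=1+O(1/n),\qquad\sum ka_k=-\beta\ln n+O(1),\qquad\sum k^2|a_k|=O(n).$$

The other terms of Eq. (17) contribute $O(1/n)$. Therefore, in $L^1(\mu)$,

$$f_n=F_n+\beta\ln n\;\Delta F_n+O(1/n)=F_{n+\lfloor\beta\ln n\rfloor}+O(1/n).\tag{21}$$

By Eq. (9), $\rho_j^*=vF_j\,[1+O(1/j)]$, which proves Eq. (4).

The error in Eq. (4) is optimal among formulas that do not involve the initial PDF. Equations (10) and (17) give $f_{n+1}-f_n=\Delta F_n+O(n^{-2}\ln n)$ in $L^1(\mu)$. So the two admissible initial PDFs $\rho_0$ and $\rho_1$ lead, after $n$ visits, to PDFs at a distance asymptotic to $2/(en)$.

Equation (21) also determines the accuracy of the Rayleigh PDF $\rho_n^{R}$ with mean square $2\sigma^2n+\langle V_0^2\rangle$, which is the one proposed in [4]. If $\gamma\ne0$, the term $q_1$ makes its error exactly of order $n^{-1/2}$. If $\gamma=0$, then $vF_n=\rho_n^{R}+O(1/n)$ in $L^1(dv)$, and

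$$\int_0^\infty|\rho_n-\rho_n^{R}|\,dv=\frac{2\beta}{e}\,\frac{\ln n}{n}+O(1/n).\tag{22}$$

The coefficient never vanishes, and for harmonic walls it is $1/(8e)$. Equations (4) and (22) are indexed by visits. Since $|\tilde V_n-V_n|\le5U(Z_n+1)$, Eq. (2) shows that $\tilde V_n/\sqrt n$ has the same Rayleigh limit in distribution.

The results hold unchanged for a FUM with one fixed wall, if the phase is redrawn at that wall and only encounters with the moving wall are counted. They do not cover piecewise linear driving, unequal moving walls or the driven Lorentz gas. Within the class considered, they show how far the acceleration can be designed through the driving law, a question raised in [4]. The limit $R_h=2$ cannot be changed. Skewness changes the gain at order $n^{-1/2}$, increasing it when the wall advances quickly and retreats slowly, and kurtosis enters at order $1/n$. Two walls with the same distribution of velocities produce the same PDF up to $O(1/n)$, however different their amplitudes, periods and multiple collisions may be.

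---

[1] E. Fermi, Phys. Rev. **75**, 1169 (1949).

[2] S. M. Ulam, in *Proc. Fourth Berkeley Symposium on Mathematical Statistics and Probability*, Vol. 3 (1961), p. 315.

[3] M. A. Lieberman and A. J. Lichtenberg, Phys. Rev. A **5**, 1852 (1972).

[4] A. K. Karlis, P. K. Papachristou, F. K. Diakonos, V. Constantoudis and P. Schmelcher, Phys. Rev. Lett. **97**, 194102 (2006); arXiv:nlin/0610068.

[5] A. K. Karlis, P. K. Papachristou, F. K. Diakonos, V. Constantoudis and P. Schmelcher, Phys. Rev. E **76**, 016214 (2007).

[6] A. K. Karlis, F. K. Diakonos, V. Constantoudis and P. Schmelcher, Phys. Rev. E **78**, 046213 (2008).

[7] A. K. Karlis, F. K. Diakonos and V. Constantoudis, Chaos **22**, 026120 (2012); arXiv:1102.1549.

[8] J. Demers and C. Jarzynski, Phys. Rev. E **92**, 042911 (2015); arXiv:1509.04684.

[9] J. M. Hammersley, in *Proc. Fourth Berkeley Symposium on Mathematical Statistics and Probability*, Vol. 3 (1961), p. 79.

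[10] A. Brahic, Astron. Astrophys. **12**, 98 (1971).

[11] J. Lamperti, J. Math. Mech. **11**, 749 (1962).

[12] D. Denisov, D. Korshunov and V. Wachtel, arXiv:1612.01592.

[13] K. S. Alexander, Electron. J. Probab. **16**, 1 (2011); arXiv:0912.4550.

[14] S. Sharipov, A. Tarasov and V. Wachtel, arXiv:2611.19363.

[15] V. Konakov and E. Mammen, Bernoulli **11**, 591 (2005).

[16] J. Gillis, Quart. J. Math. **7**, 144 (1956).

[17] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.

[18] V. V. Petrov, *Sums of Independent Random Variables* (Springer, 1975), Chap. VII.

[19] M. G. Krein, Uspekhi Mat. Nauk **13**(5), 3 (1958).

[20] O. Sarig, Invent. Math. **150**, 629 (2002).

[21] P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).
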